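\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\chp}{{\rm ch}^{\rm par}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Spec}{{\rm Spec}\,}

\begin{document}
\baselineskip=16pt

\title[The de Rham bundles and the fibre square]{Parabolic Chern characters of the de Rham bundles and the involution of the fibre square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\footnotetext{Mathematics Classification Number: 14C25, 14D05, 14F40}
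\footnotetext{Keywords: Connections, Chow groups, parabolic bundles, Adams operations, Kummer local systems.}

\begin{abstract}
Iyer and Simpson proved that, for a projective family over the complement of a normal crossing divisor, the alternating sum of the parabolic Chern characters of the de Rham bundles vanishes in the rational Chow groups of positive codimension. We give a short proof which uses no semistable reduction, no Lefschetz pencils and no Riemann--Roch theorem. Exchanging the factors of the fibre square shows that the sum is fixed by the second Adams operation. The argument applies to the cohomology with compact supports of an arbitrary family.
\end{abstract}

\maketitle

\begin{center}\textsc{Contents}\end{center}

1. Introduction

2. Parabolic bundles

3. The Chern character associated to a regular connection

4. Kummer twists

5. Main Theorem

6. References

\section{Introduction}

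Suppose $S$ is a smooth connected complete complex variety, $D=\sum D_i$ is a normal crossing divisor with smooth irreducible components $D_i$, and $U=S-D$. A smooth projective morphism $f:X\to U$ gives the de Rham bundles
$$
\cH^i=R^if_*\Omega^\bullet_{X/U}.
$$
Their Gauss--Manin connections are regular, with quasi-unipotent monodromy around the $D_i$. Each $\cH^i$ therefore extends to a parabolic bundle $\ov\cH^i$ on $S$, which is Deligne's canonical extension when the local monodromy is unipotent.

Esnault asked whether the Chern classes of the de Rham bundles are torsion in the Chow groups \cite{Es}. Mumford had shown this for stable curves \cite{Mu}. Van der Geer treated $\cH^1$ of an abelian scheme \cite{vdG}, and Esnault and Viehweg treated its canonical extension \cite{Es-Vi2}. In higher weight there is the following relation, due to Iyer and Simpson \cite[Theorem 1.1]{Iy-Si}.

\begin{theorem}\label{intro}
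If $f:X\to U$ is smooth and projective of relative dimension $n$, then
$$
\sum_{i=0}^{2n}(-1)^i\,\chp(\ov\cH^i)\ \in\ CH^0(S)_\Q .
$$
\end{theorem}

They also allow singular projective fibres \cite[Theorem 5.1]{Iy-Si}. In this paper we give a short proof of both statements. It applies without change to any separated morphism of finite type, if cohomology is taken with compact supports (Theorem \ref{main}).

The earlier proofs extend a family across $D$, identify its logarithmic de Rham cohomology with a canonical extension, and apply a Riemann--Roch theorem. For semistable families this was done by Esnault and Viehweg \cite[Theorem 4.1]{Es-Vi2}. Maillot and R\"ossler bounded the torsion in that case, by deducing invariance under Adams operations from the Adams--Riemann--Roch theorem \cite[Th\'eor\`eme 1.2(d)]{Ma-Ro}. To reach general families in this way one needs semistable reduction over a base of arbitrary dimension \cite{AK}, \cite{ALT}. Iyer and Simpson argue instead by induction with Lefschetz pencils. Each step uses de Jong's semistable reduction of curves, and a version of Steenbrink's theorem with coefficients which they prove for the purpose.

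Here no family is extended across $D$. After a change of base the local monodromy is unipotent. Let $\gamma_r$ be the codimension $r$ part of the sum in Theorem \ref{intro}. Exchange the factors of $X\times_UX$, and form the invariant part minus the anti-invariant part of its cohomology. By the K\"unneth formula, this difference has Chern character $\sum 2^r\gamma_r$. On the other hand, the diagonal contributes $\sum\gamma_r$, and its complement can be cut into double covers $y^2=g$. If these contribute nothing, then $2^r\gamma_r=\gamma_r$ and we are done.

So the point is that twisting cohomology by $g^{1/2}$ does not change the Chern character. To see this we twist by $g^a$ for all $a\in\C$. The Chern character, corrected by the residues, turns out to be a rational function of $a$. It has period $1$, so it is constant.

Several of the ideas have known sources. The description of Adams operations by permutation of factors is Atiyah's \cite{At}, and Nori combined it with a fixed point formula to prove Riemann--Roch \cite{No}. A different involution, $-1$ on an abelian scheme, is used in \cite{Es-Vi2} to separate weights. Our residue correction has the same shape as Taher's formula for the parabolic Chern character \cite{Ta}, which rests on \cite{Iy-Si2}; compare also \cite[Appendix B]{Es-Vi1}. Cohomology twisted by $g^s$ is studied as a difference module over $\C(s)$ by Loeser and Sabbah \cite{Lo-Sa}, following Aomoto. The cancellation in Lemma \ref{boundary} is the one behind Laumon's comparison of Euler characteristics \cite{La}. The reduction to unipotent monodromy also occurs in \cite{Iy-Si}, and we prove it again.

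Besides standard sheaf theory and intersection theory, we quote only Hironaka's resolution of singularities \cite{Hi}, the monodromy theorem, and the results of Deligne stated as Theorems \ref{ext} and \ref{reg}. From \cite{Iy-Si} we use only definitions.

\section{Parabolic bundles}

All connections are integrable. Local systems are complex, of finite rank, and taken in the classical topology.

\subsection{Regular connections}

An algebraic vector bundle with connection on $U$ is \emph{regular} if it extends to a vector bundle on $S$ with a connection logarithmic along $D$.

\begin{theorem}[{Deligne \cite[II, 3.11, 5.4, 5.9]{De}}]\label{ext}
\
\begin{itemize}
\item[(a)] Taking horizontal sections is an equivalence between regular connections and local systems on $U$.
\item[(b)] The eigenvalues of the residue along $D_i$, taken modulo $\Z$, are the same for all locally free logarithmic extensions of a regular connection.
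\item[(c)] Given a set of representatives for $\C/\Z$, a regular connection has a unique locally free logarithmic extension whose residues have their eigenvalues in this set.
\end{itemize}
\end{theorem}

We use (a) to identify local systems with regular connections. If $V$ has unipotent monodromy around the $D_i$, it has a unique locally free extension $\ov V$ with nilpotent residues, the \emph{canonical extension}. By uniqueness, its formation commutes with $\Sym^2$ and $\bigwedge^2$.

\subsection{The parabolic Chern character}

Let $N\geq1$ be such that the $N$-th powers of the local monodromies of $V$ are unipotent. Let $\cS\to S$ be the stack of $N$-th roots of the $D_i$. Its charts are given by $z_i=u_i^N$, where $z_i$ is a local equation of $D_i$. On these charts $V$ has unipotent local monodromy, and the canonical extensions glue to a vector bundle $\ov V$ on $\cS$. This is the \emph{associated parabolic bundle}. The class $\chp(\ov V)\in CH^*(S)_\Q$ corresponds to $\ch(\ov V)$ under the pullback isomorphism $CH^*(S)_\Q\cong CH^*(\cS)_\Q$. See \cite[\S2.3, and construction (III) in \S3]{Iy-Si}.

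\subsection{Modification of the base}

\begin{lemma}\label{modif}
Fix $N$ and a dense open set $U_0\subset U$. There are a smooth connected projective variety $S'$, a generically finite surjection $p:S'\to S$, and a simple normal crossing divisor $D'\supset p^{-1}(S-U_0)$ with the following property. For every $V$ as above, $p^*V$ has unipotent monodromy around the components of $D'$, and
$$
p_*\ch(\ov{p^*V})=(\deg p)\,\chp(\ov V).
$$
\end{lemma}

\begin{proof}
Cover $S$ by finitely many open sets on which the $D_i$ have equations, and adjoin $N$-th roots of these equations to $\C(S)$. By Chow's lemma and resolution of singularities, the resulting field has a smooth projective model $p:S'\to S$ with a divisor $D'$ as stated. Each $p^*D_i$ is divisible by $N$, so $p$ lifts to $\tilde p:S'\to\cS$.

Locally $\tilde p^*u_i$ is a unit times a monomial in the equations of the components of $D'$. The residues of $\tilde p^*\ov V$ are therefore integral linear combinations of pullbacks of residues of $\ov V$, which commute and are nilpotent. So $\tilde p^*\ov V$ has nilpotent residues and equals $\ov{p^*V}$. Its Chern character is $p^*\chp(\ov V)$, and we apply the projection formula.
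\end{proof}

\section{The Chern character associated to a regular connection}

In this section and the next, $S$ is projective. We compute $\ch(\ov V)$ from an arbitrary logarithmic extension of $V$, by a formula which makes sense for every regular connection.

\subsection{Logarithmic modules}

A \emph{logarithmic module} is a coherent sheaf $M$ on $S$, possibly with torsion, together with a connection $\nabla:M\to\Omega^1_S(\log D)\otimes M$. These form an abelian category. The ideal $\cO(-D_i)$ is a submodule of $(\cO_S,d)$.

If this ideal kills $M$, then $\nabla$ followed by the residue along $D_i$ is an $\cO_S$-linear endomorphism $\rho_i$ of $M$. It is functorial in $M$. Locally it is the action of $z_i\partial/\partial z_i$, so it commutes with $\nabla$. Tensoring $M$ with $\cO(-D_j)$ adds $1$ to $\rho_i$ if $j=i$, and leaves $\rho_i$ unchanged otherwise.

Suppose $M$ is killed by the ideals of the $D_i$ for all $i$ in a set $I$. The $\rho_i$ commute, and ${\rm End}(M)$ is finite dimensional. Hence $M$ is a finite direct sum of simultaneous generalized eigenmodules $M_\lambda$, with $\lambda\in\C^I$. The functors $M\mapsto M_\lambda$ are exact.

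\subsection{Correction by the residues}

Put
$$
P_\mu(x)=\frac{e^{\mu x}-1}{1-e^{-x}} .
$$
This is a power series in $x$ whose coefficients are polynomials in $\mu$, and
\begin{equation}\label{P}
P_0=0,\qquad 1+P_\mu(x)-e^{-x}P_{\mu+1}(x)=0 .
\end{equation}
For a logarithmic module $M$ and a set of indices $I$, consider the Koszul complex
$$
K_I(M)=M\otimes\bigotimes_{i\in I}\big[\cO(-D_i)\to\cO_S\big],
$$
with each $\cO_S$ in degree $0$. Its homology sheaves are logarithmic modules killed by the ideals of the $D_i$, $i\in I$. Define classes in $CH^*(S)\otimes\C$ by
$$
\Phi_I(M)=\sum_{q}\sum_{\lambda\in\C^I}(-1)^q\,\ch\big(H_q(K_I(M))_\lambda\big)\prod_{i\in I}P_{\lambda_i}(D_i),
\qquad
\Phi(M)=\sum_I\Phi_I(M).
$$
Here $\ch$ is always the Chern character of a coherent sheaf on $S$, and $\Phi_\emptyset(M)=\ch(M)$. If $M$ is locally free, then $K_I(M)$ resolves the restriction of $M$ to $D_I=\bigcap_{i\in I}D_i$, so
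\begin{equation}\label{free}
\Phi(M)=\sum_{I,\lambda}\ch\big((M|_{D_I})_\lambda\big)\prod_{i\in I}P_{\lambda_i}(D_i).
\end{equation}
Let $G(U)$ be the Grothendieck group of local systems on $U$.

\begin{proposition}\label{Phi}
The class $\Phi(M)$ depends only on the connection $M|_U$. It defines a group homomorphism $\Phi:G(U)\to CH^*(S)\otimes\C$. If $V$ has unipotent local monodromy, then $\Phi(V)=\ch(\ov V)$.
\end{proposition}

\begin{proof}
By the long exact homology sequence, each $\Phi_I$ is additive on short exact sequences of logarithmic modules.

We claim that $\Phi(M)=0$ if $M|_U=0$. Such an $M$ is killed by a product of ideals of components of $D$. By additivity we may assume that it is killed by the ideal of one component $D_j$, and that $\rho_j$ has a single eigenvalue $\mu$. The map $M(-D_j)\to M$ is then zero. So for $j\notin I$,
$$
K_{I\cup\{j\}}(M)=K_I(M)\ \oplus\ K_I(M)(-D_j)[1].
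$$
The eigenvalue of $\rho_j$ is $\mu$ on the first summand and $\mu+1$ on the second, and the twist does not affect the $\rho_i$ with $i\in I$. By \eqref{P},
$$
\Phi_I(M)+\Phi_{I\cup\{j\}}(M)=\Phi_I(M)\big(1+P_\mu(D_j)-e^{-D_j}P_{\mu+1}(D_j)\big)=0 .
$$
Summing over the sets $I$ not containing $j$ proves the claim.

Let $M_1,M_2$ extend the same connection $V$, and let $V(*D)$ be the direct image of $V$ on $S$. By the claim, we may replace $M_1,M_2$ by their images in $V(*D)$, and then $\Phi(M_1)=\Phi(M_1+M_2)=\Phi(M_2)$. Thus $\Phi(V)$ is well defined. If $M\subset V(*D)$ extends $V$ and $V'\subset V$ is a subconnection, then $M'=M\cap V'(*D)$ extends $V'$ and $M/M'$ extends $V/V'$. This gives additivity in $V$. The last assertion follows from \eqref{free} for $M=\ov V$, since $P_0=0$.
\end{proof}

\subsection{Periodic families}

Let $s$ be the coordinate on $\A^1$, let $k=\C(s)$, and let $\sigma$ be the automorphism $s\mapsto s+1$ of $k$. An algebraic closure $\ov k$ is isomorphic to $\C$ as an abstract field. Algebraic statements over $\C$, such as (b) and (c) of Theorem \ref{ext}, therefore hold over $\ov k$. ``Almost all'' will mean all but finitely many.

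\begin{proposition}\label{periodic}
Let $\cV$ be a coherent sheaf on $U\times\A^1$ with a connection relative to $\A^1$. Suppose its generic fibre $\cV_k$ is regular over $\ov k$, and $\sigma^*\cV_k\cong\cV_k$ as connections. Then for almost all $a\in\C$ the fibres $\cV_a$ are regular and have the same class $\Phi(\cV_a)$.
\end{proposition}

\begin{proof}
Choose representatives for $\ov k/\Z$, and let $M\subset\cV_{\ov k}(*D)$ be the corresponding extension to $S_{\ov k}$. Let $k'$ be the finite extension of $k$ generated by the eigenvalues of its residues.

We first show that $k'=k$, by a standard argument from the theory of difference equations. Extend $\sigma$ to $\ov k$. Then $\sigma^*M$ is another locally free logarithmic extension of $\cV_{\ov k}$. By Theorem \ref{ext}(b), $\sigma$ permutes the eigenvalues modulo $\Z$, so $\sigma(k')=k'$. The branch locus of $k'/k$ in $\A^1$ is thus a finite set stable under translation by $1$. It is empty, and $k'=k$ because $\C$ is simply connected.

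The conjugates of $M$ under ${\rm Gal}(\ov k/k)$ now have the same residue eigenvalues as $M$, so they equal $M$ by Theorem \ref{ext}(c). Hence $M$ is defined over $k$, and so are the decompositions
$$
M|_{D_I}=\bigoplus_{\lambda\in k^I}E_{I,\lambda}
$$
into generalized eigenbundles. Spread out these finitely many data over a dense open set $T\subset\A^1$. Then $M$ is a vector bundle on $S\times T$ with a relative logarithmic connection extending $\cV|_{U\times T}$. The $E_{I,\lambda}$ are vector bundles on $D_I\times T$, the $\lambda_i$ are regular functions on $T$, and $\rho_i-\lambda_i$ is nilpotent on $E_{I,\lambda}$. For $a\in T$ the connection $\cV_a$ is regular, and \eqref{free} gives
$$
\Phi(\cV_a)=\sum_{I,\lambda}\ch\big(E_{I,\lambda}|_{S\times\{a\}}\big)\prod_{i\in I}P_{\lambda_i(a)}(D_i).
$$

Since $E_{I,\lambda}$ is flat over $T$, the Chern characters on the right are restrictions of classes on $S\times T$. The pullback $CH^*(S)\to CH^*(S\times T)$ is surjective \cite[Propositions 1.8, 1.9]{Fu}, so they do not depend on $a$. Hence $a\mapsto\Phi(\cV_a)$ is a rational function with values in a finite dimensional subspace of $CH^*(S)\otimes\C$. The isomorphism $\sigma^*\cV_k\cong\cV_k$ also spreads out, giving $\cV_{a+1}\cong\cV_a$ for almost all $a$. A rational function of period $1$ is constant.
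\end{proof}

\section{Kummer twists}

\subsection{Euler characteristics}

Suppose $f:X\to U$ is separated and of finite type. If $C$ is a bounded complex of sheaves on $X(\C)$ such that all the $R^if_!C$ are local systems, put
$$
\chi(X,C)=\sum_i(-1)^i[R^if_!C]\ \in\ G(U).
$$
Local systems are stable under kernels, cokernels and extensions. So $\chi$ is additive for distinguished triangles and for stratifications of $X$, whenever it is defined on the pieces. By a stratification we mean the successive differences of a finite chain of closed subvarieties.

Call $Z\to U$ \emph{good} if $Z=\ov Z-B$, where $h:\ov Z\to U$ is smooth and projective, and $B=\sum B_j$ is a simple normal crossing divisor whose components and their intersections are smooth over $U$. For a set of indices $J$, let $B_J^\circ$ be the set of points lying on exactly the $B_j$ with $j\in J$. Thus $B_\emptyset^\circ=Z$. By Ehresmann's theorem the pair $(\ov Z,B)$ is topologically locally trivial over $U$. Hence $\chi(B_J^\circ,F)$ is defined for every local system $F$ on $B^\circ_J$.

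\subsection{The relative logarithmic de Rham complex}

Fix a good $Z\to U$ and a unit $g$ on $Z$. Let $m_j$ be the order of $g$ along $B_j$. For $a\in\C$,
$$
\nabla_a=d+a\,\frac{dg}{g}
$$
is a logarithmic connection on $\cO_{\ov Z}$, with residue $am_j$ along $B_j$. Its restriction to $Z$ is regular, and its local system $L_a$ is spanned by the branches of $g^{-a}$. Multiplication by $g$ is an isomorphism
\begin{equation}\label{shift}
(\cO_Z,\nabla_{a+1})\cong(\cO_Z,\nabla_a).
\end{equation}
Consider the coherent sheaves
$$
V^q_a=R^qh_*\big(\Omega^\bullet_{\ov Z/U}(\log B),\nabla_a\big).
$$
They carry Gauss--Manin connections \cite{KO}, so they are vector bundles on $U$. We need the following case of the comparison and regularity theorems.

\begin{theorem}[{Deligne \cite[II, 3.13--3.16, 7.9]{De}}]\label{reg}
If no $am_j$ is a positive integer, the restriction map $V^q_a\to R^q(h|_Z)_*(\Omega^\bullet_{Z/U},\nabla_a)$ to algebraic de Rham cohomology is an isomorphism, and the Gauss--Manin connection on it is regular.
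\end{theorem}

The next lemma needs no condition on the residues.

\begin{lemma}\label{boundary}
For every $a\in\C$, the local systems of horizontal sections satisfy
$$
\sum_q(-1)^q\big[(V^q_a)^\nabla\big]=\chi(Z,L_a).
$$
\end{lemma}

\begin{proof}
Let $C$ be the absolute analytic complex $(\Omega^\bullet_{\ov Z}(\log B),\nabla_a)$. Filter it by the degree of forms coming from $U$. By GAGA we get a spectral sequence
$$
E_1^{p,q}=(\Omega^p_U\otimes V^q_a)^{\rm an}\ \Longrightarrow\ R^{p+q}h_*C,
$$
whose first differential is, by definition, the Gauss--Manin connection. The Poincar\'e lemma gives $E_2^{p,q}=0$ for $p>0$. So $R^qh_*C=(V^q_a)^\nabla$, and the left side of the formula is $\chi(\ov Z,C)$.

We compute the cohomology sheaves $H^q(C)$ at a point of $B_J^\circ$. Choose coordinates $z_l$ centred there, with $B_j=\{z_j=0\}$ for $j\in J$. Write $g=v\prod_{j\in J} z_j^{m_j}$ with $v$ a unit, and put $m_l=0$ for the remaining coordinates. In the frame $v^{-a}$ the connection is $d+\sum am_l\,dz_l/z_l$.

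Expand germs in the monomials $z^w\bigwedge_{l\in A}dz_l/z_l$. The differential preserves the exponent $w$. On forms of exponent $w$, contraction with $z_l\partial/\partial z_l$ is a homotopy between zero and multiplication by $w_l+am_l$. For each $w\neq-am$, choose $l$ for which this number is nonzero, and divide the homotopy by it. These numbers are bounded away from zero, so convergence is preserved. Thus only the exponent $w=-am$ can contribute to cohomology, and on it the differential vanishes.

Consequently $C$ is acyclic along $B_J^\circ$ unless $-am_j\in\Z_{\geq0}$ for all $j\in J$. In that case the forms
$$
g^{-a}\bigwedge_{j\in A}\frac{dz_j}{z_j},\qquad A\subset J,\quad |A|=q,
$$
give a basis of $H^q(C)$ at our point, and likewise at the nearby points of $B^\circ_J$. Multiplying $z_j$ by a unit changes these forms by locally exact ones. So in either case
$$
H^q(C)|_{B_J^\circ}\ \cong\ F_J\otimes{\textstyle\bigwedge^q}\C^J,
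$$
where $F_J=H^0(C)|_{B^\circ_J}$ is a local system of rank at most one, and $F_\emptyset=L_a$. Therefore
\[
\chi(\ov Z,C)=\sum_J\sum_q(-1)^q\binom{|J|}{q}\chi(B_J^\circ,F_J)=\chi(Z,L_a).\qedhere
\]
\end{proof}

\subsection{Independence of the exponent}

\begin{proposition}\label{kummer}
The class $\Phi(\chi(Z,L_a))$ does not depend on $a\in\C$.
\end{proposition}

\begin{proof}
Replace $a$ by the variable $s$ in the definition of $V_a^q$. Since $h$ is proper, we obtain coherent sheaves $\cV^q$ on $U\times\A^1$, with connections relative to $\A^1$. Multiplication by $s-a$ on the complex gives an exact sequence, compatible with the connections,
$$
\cV^q\xrightarrow{\,s-a\,}\cV^q\longrightarrow V^q_a\longrightarrow\cV^{q+1}\xrightarrow{\,s-a\,}\cV^{q+1}.
$$
A coherent sheaf has finitely many associated points, so the last map is injective for almost all $a$. For these $a$, the fibre of $\cV^q$ is $V^q_a$.

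No $sm_j$ is a positive integer. By Theorem \ref{reg} over $\ov k$, the generic fibre $\cV^q_k$ is regular and is the relative de Rham cohomology of $(\cO_{Z_k},\nabla_s)$. So \eqref{shift}, with $s$ in place of $a$, gives $\sigma^*\cV^q_k\cong\cV^q_k$. Proposition \ref{periodic} and Lemma \ref{boundary} now show that $\Phi(\chi(Z,L_a))$ takes one value for almost all $a$. Since $L_{a+1}\cong L_a$, it takes this value for all $a$.
\end{proof}

\section{Main Theorem}

\subsection{The main statement}

Let $S$, $D$, $U$ be as in the introduction, and let $f:X\to U$ be separated and of finite type. Assume that the sheaves $H^i=R^if_!\C$ are local systems. This holds if $f$ is topologically a fibration, and it always holds after shrinking $U$. By the monodromy theorem \cite[Expos\'e I]{SGA7}, the monodromy of the $H^i$ around each component of $D$ is quasi-unipotent. So they have associated parabolic bundles $\ov H^i$.

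\begin{theorem}\label{main}
Under these hypotheses,
$$
\sum_i(-1)^i\,\chp(\ov H^i)\ \in\ CH^0(S)_\Q .
$$
\end{theorem}

For projective $f$ we have $f_!=f_*$, and we recover \cite[Theorem 5.1]{Iy-Si}. If $f$ is also smooth, then $\cH^i$ is the regular connection corresponding to $H^i$, and we obtain Theorem \ref{intro}.

\subsection{Preliminary reductions}

\begin{lemma}\label{strata}
Let $Y\to U$ be separated and of finite type, with an involution $\iota$ over $U$ having no fixed points. Over a dense open set $U_0\subset U$, there is a stratification of $Y$ by $\iota$-stable subvarieties of the form
$$
\{y^2=g\}\subset Z\times\A^1,\qquad \iota(y)=-y,
$$
where $Z\to U_0$ is good and $g$ is a unit on $Z$.
\end{lemma}

\begin{proof}
It is enough to work over the field $\C(U)$ and then spread out. By noetherian induction, it suffices to find one nonempty open set of this form, when $Y$ is reduced and nonempty.

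Intersect a dense affine open set with its image under $\iota$, to get a stable affine open set $\Spec R$. As $\iota$ has no fixed points, there is a nonzero $y\in R$ with $\iota(y)=-y$. Replace $R$ by $R[1/y]$, which is nonzero because $R$ is reduced. Then $R=R^\iota\oplus R^\iota y$, and $g=y^2$ is a unit of $R^\iota$. Take for $Z$ a nonempty smooth open set of $\Spec R^\iota$. By resolution of singularities, it has a smooth projective compactification over $\C(U)$ with simple normal crossing boundary.
\end{proof}

Let $\iota$ exchange the factors of $X\times_UX$, and let $\Delta$ be the diagonal. Apply Lemma \ref{strata} to $Y=X\times_UX-\Delta$. Then apply Lemma \ref{modif} to the resulting $U_0$, with an $N$ suitable for all the $H^i$. Both $R^if_!$ and the form of the stratification are preserved by base change. So in proving Theorem \ref{main} we may assume that $S$ is projective, that the $H^i$ have unipotent local monodromy, and that the stratification exists over $U$.

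\subsection{The proof by the fibre square}

Write
$$
\sum_i(-1)^i\ch(\ov H^i)=\sum_r\gamma_r,\qquad\gamma_r\in CH^r(S)_\Q .
$$
For a family $\pi:W\to U$ with an involution, whose sheaves $R^q\pi_!\C$ are local systems, put
$$
t(W)=\sum_q(-1)^q\Big(\big[(R^q\pi_!\C)^+\big]-\big[(R^q\pi_!\C)^-\big]\Big)\ \in\ G(U),
$$
where the signs denote the eigenspaces of the involution. Like $\chi$, this is additive for stable stratifications. We compute $\Phi(t(X\times_UX))$ in two ways.

On $\Delta\cong X$ the involution is trivial, so $\Phi(t(\Delta))=\sum\gamma_r$ by Proposition \ref{Phi}. For a stratum $W=\{y^2=g\}$, the direct image of $\C_W$ on $Z$ has invariant part $L_0$ and anti-invariant part $L_{1/2}$. Hence
$$
t(W)=\chi(Z,L_0)-\chi(Z,L_{1/2}),
$$
and $\Phi(t(W))=0$ by Proposition \ref{kummer}. This gives
\begin{equation}\label{first}
\Phi(t(X\times_UX))=\sum_r\gamma_r .
\end{equation}

By the K\"unneth formula, the cohomology with compact supports of $X\times_UX$ over $U$ is $\bigoplus H^i\otimes H^j$. The involution acts by $\alpha\otimes\beta\mapsto(-1)^{ij}\beta\otimes\alpha$. The summands with $i\neq j$ are exchanged in pairs, and contribute equally to the two eigenspaces. So
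$$
t(X\times_UX)=\sum_i(-1)^i\Big(\big[\Sym^2H^i\big]-\big[{\textstyle\bigwedge^2}H^i\big]\Big).
$$
The canonical extensions of these local systems are $\Sym^2\ov H^i$ and $\bigwedge^2\ov H^i$. For a vector bundle $E$ with Chern roots $x_l$ we have $\ch(\Sym^2E)-\ch(\bigwedge^2E)=\sum_l e^{2x_l}$. Thus Proposition \ref{Phi} gives
\begin{equation}\label{second}
\Phi(t(X\times_UX))=\sum_r2^r\gamma_r .
\end{equation}

Comparing \eqref{first} and \eqref{second}, we find $(2^r-1)\gamma_r=0$ in $CH^r(S)\otimes\C$, which contains $CH^r(S)_\Q$. Hence $\gamma_r=0$ for all $r>0$. This proves Theorem \ref{main}. \qed

\end{document}
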